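\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bK}{\mathbf K}
\newcommand{\bR}{\mathbf R}
\newcommand{\bV}{\mathbf V}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Bt}{\widetilde B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
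\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\newcommand{\RHom}{R\mathcal Hom}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\theoremstyle{definition}
\newtheorem{irem}{Remark}

\begin{document}
\title[Graded symmetry for arbitrary hypersurfaces]{Graded symmetry of missing spectral numbers\\ for arbitrary hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung, Kim, Saito and Yoon proved that the spectral numbers of an isolated hypersurface singularity which are missing from the Tjurina spectrum have a graded symmetry. We extend their duality theorem to arbitrary singularities. For a projective degeneration with smooth total space, it gives the graded symmetry of the missing spectral numbers in every degree of the vanishing cohomology. We also prove a version for any divisor with compact singular locus, in which no defining function appears. For isolated singularities we show that the graded decomposition depends only on the hypersurface. The analogous assertion for the action of $f^e$ fails whenever $2\le e\le n-1$, with $n$ the number of variables. In particular the Brian\c con-Skoda exponent is not an invariant of the hypersurface.
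\end{abstract}
\maketitle

\section*{Introduction}
The action of a function on its Jacobian ring respects the $V$-filtration, but not strictly. For isolated singularities the failure of strictness obeys a symmetry, found in \cite{JKSY3}. Its proof uses the self-duality of the Jacobian ring, which is lost as soon as the singular locus has positive dimension. We show that the symmetry survives.

Let $\OO=\C\{x_1,\dots,x_n\}$, with maximal ideal $\mm$, and let $0\ne f\in\mm$. Put $f_i=\dd f/\dd x_i$ and $A=\OO/(\dd f)$. We denote by $\Vt^\al\subset\OO$ ($\al\in\Q$) the microlocal $V$-filtration (see Section~\ref{S1}) and by $V$ its quotient filtration on $A$. For a linear map $\phi:M\to M'$ between modules with decreasing filtrations $V$, set
\begin{equation}\label{1}
G^\al_\ga(\phi):=\Gr_I^{\al-\ga}\Gr_V^\al M',\qquad I^aM':=\phi(V^aM).
\end{equation}
We write $G^\al_\ga(f^e|M)$ if $\phi$ is multiplication by $f^e$ on $M$. As $\ga$ varies, these modules are the graded pieces of a filtration of $\Gr_V^\al\Img\phi$. As in \cite{JKSY3}, we call $\ga$ the \emph{shifted degree}.

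If $f$ has an isolated singularity, the Poincar\'e polynomials of $V$ on $A$ and $A/fA$ are the Steenbrink and Tjurina spectra. The exponents of $fA$ are the \emph{missing spectral numbers}. By \cite[Theorems 1 and 3]{JKSY3}, the residue pairing then induces perfect pairings
\begin{equation}\label{2}
G^\al_\ga(f^e|A)\otimes G^\be_\ga(f^e|A)\to\C\qquad(\al+\be=\ga+n).
\end{equation}

For general $f$ we use the filtered Koszul complex
\begin{equation}\label{3}
K=(\Om^\bullet,df\wedge),\qquad V^\al K^p=\Vt^{\al-n+p}\,\Om^p .
\end{equation}
For a prime ideal $\pp\subset\OO$, let $H^j_\pp(K)$ be the local cohomology of $K_\pp$ supported at the closed point. The modules $H^j(K)$ and $H^j_\pp(K)$ are filtered by the images of $H^j(V^\al K)$ and $H^j_\pp(V^\al K)$. We identify $H^n(K)$ with $A$ using $dx=dx_1\wedge\dots\wedge dx_n$. Let
\[
\iota:H^n_\mm(K)\to A
\]
be the natural map. It is a filtered isomorphism if the singularity is isolated. If $\dim A\le1$, its image is the Jacobian module $H^0_\mm(A)$.

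\begin{ithm}\label{T1}
Let $f$ have arbitrary singularities, let $e\ge0$ be an integer, and assume $\al+\be=\ga+n$.

{\rm(i)} The spaces $G^\al_\ga(f^e\iota)$ are finite-dimensional, and there are canonical symmetric perfect pairings
\[
G^\al_\ga(f^e\iota)\otimes G^\be_\ga(f^e\iota)\to\C .
\]

{\rm(ii)} For every prime ideal $\pp$ of height $c$ and every $j$, the Matlis dual over $\OO_\pp$ of $G^\al_\ga(f^e|H^j(K))_\pp$ is canonically isomorphic to $G^\be_\ga(f^e|H_\pp^{n+c-j}(K))$.

All these modules vanish for $\ga<e$.
\end{ithm}

For isolated singularities each part recovers \eqref{2}. Part (ii) with $j=n$ concerns the whole of $f^eA$, which may be infinite-dimensional.

In a global situation the exponents come from Hodge theory, and each cohomological degree has its own symmetry. Let $X$ be a connected complex manifold of dimension $n$. Let $f:X\to\Delta$ be a surjective projective morphism to a disk, smooth outside $Z=f^{-1}(0)$. The fiber $Z$ is arbitrary, possibly non-reduced. Now \eqref{3} defines a filtered complex of sheaves, and we put $\HH^j=H^j(X,K)$.

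\begin{ithm}\label{T2}
For $p=[n-\al]$ and $\la=\exp(-2\pi i\al)$ we have
\begin{equation}\label{4}
\Gr_V^\al\HH^j\cong\Gr_F^pH^{j-1}(Z,\varphi_f\C_X)_\la .
\end{equation}
For all $j$ and $e\ge0$, a relatively ample class determines perfect pairings
\[
G^\al_\ga(f^e|\HH^j)\otimes G^\be_\ga(f^e|\HH^j)\to\C\qquad(\al+\be=\ga+2n-j).
\]
\end{ithm}

The isomorphism \eqref{4} is a form of the theorem of Barannikov and Kontsevich, see \cite{Sab}. The new assertion is the second one. By \eqref{4}, the exponents of $f\HH^j$ are those spectral numbers of the vanishing cohomology which are missing from $\HH^j/f\HH^j$. We obtain the following extension of \cite[Corollaries 1 and 2]{JKSY3}.

\begin{icor}\label{C1}
Let $(M,m)$ be one of the pairs
\[
(\Img f^e\iota,\ n),\qquad\bigl(\textstyle\bigoplus_jf^eH^j(K)_\pp,\ n\bigr),\qquad(f^e\HH^j,\ 2n-j),
\]
where $\pp$ is a minimal prime of $(\dd f)$. For the induced filtration $V$ on $M$ there is a canonical decomposition
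\[
\textstyle\sum_\al\operatorname{length}(\Gr_V^\al M)\,t^\al=\sum_{\ga\ge e}P_\ga(t),\qquad P_\ga(t)=t^{m+\ga}P_\ga(t^{-1}),
\]
where the $P_\ga$ have non-negative integer coefficients. In particular, at most half of the exponents of $M$ are smaller than $(m+e)/2$.
\end{icor}

For $e=1$ one can also dispense with the function. Let $Z$ be an effective divisor on a complex manifold $X$ of dimension $n$. Let $E$ be the bundle of $1$-jets of $\OO_X(Z)$, and $\sigma$ the $1$-jet of the canonical section. Locally $\sigma=(f,df)$, and its zero set is $\operatorname{Sing}Z$. Put
\[
C_Z=(\Lambda^\bullet E,\sigma\wedge),\qquad V^\al C_Z^p=\Vt^{\al-n-1+p}\,\Lambda^pE .
\]
For a vector bundle $\cE$, consider the spectral sequence of the filtered complex $R\Gamma(X,C_Z\otimes\cE)$. For $\ga>1$ it has a differential from a subquotient of $H^j(X,\Gr_V^{\al-\ga+1}C_Z\otimes\cE)$ to a subquotient of $H^{j+1}(X,\Gr_V^\al C_Z\otimes\cE)$. Let $G^{j,\al}_\ga(Z,\cE)$ be its image.

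\begin{ithm}\label{T3}
Assume $\operatorname{Sing}Z$ is compact. For $\al+\be=\ga+n$ and $\ga>1$ there are canonical perfect pairings of finite-dimensional spaces
\[
G^{j,\al}_\ga(Z,\cE)\otimes G^{2n-j,\be}_\ga\bigl(Z,\cE^\vee(-(n+1)Z)\bigr)\to\C .
\]
If $\operatorname{Sing}Z$ is one point and $f$ is a local equation there, then $G^{n,\al}_\ga(Z,\OO_X)\cong G^\al_\ga(f|A)$.
\end{ithm}

This applies to every projective hypersurface. In the isolated case, the Tjurina spectrum is known to depend only on $Z$, see \cite[Proposition 4.3]{JKSY3}. We extend this to the shifted degrees and to the pairings.

\begin{ithm}\label{T4}
Assume $f$ has an isolated singularity. All the numbers $\dim G^\al_\ga(f|A)$ depend only on the ideal $(f)$. For $\ga>1$ we have
\begin{equation}\label{5}
G^\al_\ga(f|A)=\Gr_\cI^{\al-\ga}\Gr_{\Vt}^\al\OO\quad\text{with}\quad\cI^a:=(\dd f,f)\,\Vt^a .
\end{equation}
If $f$ is replaced by $uf$ with $u$ a unit, the right-hand side is unchanged, and the pairing \eqref{2} on it is multiplied by $u(0)^{-n-1}$.
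\end{ithm}

For $e\ge n$ we have $f^eA=0$ by \cite{BS}. In all the remaining cases the analogue of Theorem~\ref{T4} is false. Let $e^{\rm BS}(f)=\min\{k\mid f^k\in(\dd f)\}$ be the Brian\c con-Skoda exponent.

\begin{ithm}\label{T5}
For any $2\le e\le n-1$ there are a semi-weighted-homogeneous polynomial $f$ in $n$ variables and a unit $u$ such that $e^{\rm BS}(f)=e$ and $e^{\rm BS}(uf)=e+1$. In particular, $\dim\OO/(\dd f,f^e)$ and the $e$-Tjurina spectrum of \cite{JKSY3} depend on the defining function.
\end{ithm}

For $n=3$ and $e=2$ one can take $u=\exp x$ and
\[
f=x^{40}+y^{40}+v^{42}+x^{36}y^{16}+\sqrt{-1}\,x^{16}y^{36}+x^4y^4v^{40}.
\]

\begin{irem}[{\it The case $e=0$}]
For non-isolated singularities, positive shifted degrees occur already for $e=0$. Let $f$ have an isolated singularity, and put $g=(1+y^2)f$ with $y$ a new variable. The Jacobian ring of $g$ is $A\{y\}/(yf)$, so the Jacobian module of $g$ is $fA$. By Lemma~\ref{L1.1}, the microlocal $V$-filtration of $g$ is generated by that of $f$. Hence the exponents of $\Img\iota$ for $g$ are exactly the missing spectral numbers of $f$. These need not have a center of symmetry, see \cite{JKSY3}.
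\end{irem}

\begin{irem}[{\it Earlier work}]
Without filtrations, the self-duality of $H^0_\mm(A)$ for $\dim A=1$ is known, see \cite{vSW}, \cite{Se}, \cite{DS}. In the homogeneous case with $\dim A=1$, a compatibility of Koszul duality with $V$ was expected in \cite[Remark 5.9]{DS}. Saito's duality for vanishing cycles \cite{Sa2} gives the self-duality of $\Gr_VK$. This does not see the higher differentials of the spectral sequence, so we need the self-duality of the filtered complex itself (Theorem~\ref{T4.1}). Its proof follows the standard method for the compatibility of $V$-filtrations with duality: dualize a lattice and use uniqueness. The linear algebra of Section~\ref{S2} is an abstract form of the argument of \cite{JKSY3}. It is also the mechanism of Iarrobino's symmetric decomposition \cite{Ia}, \cite{Wo}.
\end{irem}

\begin{irem}[{\it Limits of the results}]
In the local non-isolated case we do not identify the exponents in Corollary~\ref{C1} with Steenbrink spectral numbers. We also leave aside the question of a complex conjugation on the graded pieces, raised in \cite[Remark 3]{JKSY3}.
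\end{irem}

\tableofcontents
\numberwithin{equation}{section}

\section{Microlocal $V$-filtration}\label{S1}
We recall some facts from \cite{Sa4} and \cite[\S1.1]{JKSY2}. Let $D=\OO\langle\dd_1,\dots,\dd_n\rangle$, $\theta=\dd_t^{-1}$ and $s=\dd_tt$. The partial microlocalization of the graph module $B_f=\OO[\dd_t]\delta$ is $\Bt_f=\OO[\theta^{\pm1}]\delta$. The operators $\dd_i$ and $s$ act as $\dd/\dd x_i$ and $\theta\dd_\theta$ would act if $\delta$ were $\exp(-f/\theta)$. Thus
\begin{equation}\label{1.1}
\dd_i\delta=-f_i\theta^{-1}\delta,\qquad s\delta=f\theta^{-1}\delta .
\end{equation}
This module has an exhaustive decreasing filtration $V$ by $s$-stable $D[\theta]$-submodules, with jumps in $\frac1N\Z$ for some $N\ge1$. We have $\delta\in V^0$ and $\theta V^\al=V^{\al+1}$, and $s-\al$ is nilpotent on $\Gr_V^\al$. The ideal $\Vt^\al$ consists of the constant terms of the elements of $V^\al\cap\OO[\theta]\delta$. By \cite[(1.1.7) and Corollary 1.1c]{JKSY2},
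\begin{equation}\label{1.2}
\Vt^0=\OO,\qquad(\dd f,f)\Vt^\al\subset\Vt^{\al+1},\qquad(\dd f)\Vt^\al=\Vt^{\al+1}\ \ (\al\gg0).
\end{equation}

For $-1<\al\le0$, the module $\Gr_V^\al\Bt_f$ is the $\la$-eigenspace $\cM_\la$ of the $D$-module underlying the vanishing cycle Hodge module, where $\la=\exp(-2\pi i\al)$. With the Hodge filtration indexed as for right modules, we have for all $\al$
\begin{equation}\label{1.3}
\Gr_{\Vt}^\al\OO=\Gr^F_{-p}\cM_\la\qquad(p=[n-\al]),
\end{equation}
and the symbol $\xi_i$ of $\dd_i$ acts as $-f_i$, see \cite[Proposition 1.1, Corollaries 1.1a--b]{JKSY2}. The graded modules $\Gr^F\cM_\la$ are zero or Cohen-Macaulay of dimension $n$ over $\OO[\xi]$, by \cite[Lemma 5.1.13]{Sa1}. Hence
\begin{equation}\label{1.4}
\Ext^j_{\OO[\xi]}(\Gr_{\Vt}\OO,\OO[\xi])=0\qquad(j\ne n).
\end{equation}
These facts also hold locally for sheaves, and the $\Vt^\al$ are coherent. They are equal to $\OO$ away from the singular locus. The next lemma is well known.

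\begin{lem}\label{L1.1}
The ideals $\Vt^\al$ do not change if $f$ is multiplied by a unit $u$.
\end{lem}

\begin{proof}
Let $F$ be the filtration of $B_f$ by the order in $\dd_t$. For $\al\le1$ and $p\ge0$, the ideal $\Vt^{\al+p}$ is the annihilator of $\Gr^F_pB_f/\Gr^F_pV^\al B_f$, see \cite[(1.1.17)]{JKSY2}. The automorphism $(x,t)\mapsto(x,u(x)t)$ preserves $\{t=0\}$ and maps the graph of $f$ to that of $uf$. It therefore induces an $\OO$-linear isomorphism $B_f\cong B_{uf}$ preserving $F$ and $V$.
\end{proof}

Put $z=\theta^{1/N}$. With $a$ running over $\frac1N\Z$, define
\[
\bV=\bigoplus_{0\le a<1}\theta^aV^{-a}\Bt_f\subset\OO[z^{\pm1}]\delta,\qquad
\bR=\bigoplus_a\Vt^{-a}\theta^a\subset\OO[z^{\pm1}].
\]
Then $\bV$ is an $s$-stable $D[z]$-module containing $\delta$, and $s$ is nilpotent on $\bV/z\bV\cong\bigoplus_\la\cM_\la$. For the filtration $F_p=z^{-p}\OO[z]\delta$ we have $\Gr^F\bV=\bR$. By \eqref{1.2}, $\bR$ is a finitely generated graded module over
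\[
S=\OO[\xi_1,\dots,\xi_n,z],
\]
where $\xi_i$ acts as $-f_i/\theta$. We use the degrees $\deg\theta=1$ and $\deg\xi_i=-1$. Note that $\bR/z\bR=\Gr_{\Vt}\OO$.

If $f$ has an isolated singularity, $V$ on $A$ agrees with the filtration induced from the Brieskorn lattice \cite[\S1.4]{JKSY1}, and $\mm\Gr_VA=0$ \cite[Proposition 1.2]{JKSY3}. We also need the following strictness property, cf.\ \cite[\S1.4]{JKSY1}.

\begin{lem}\label{L1.2}
If $f$ has an isolated singularity, the maps $V^\al K\to V^\al A[-n]$ are quasi-isomorphisms. In particular,
\[
(\dd f)\cap\Vt^{\al+1}=(\dd f)\Vt^\al,\qquad
\textstyle\sum_\al\dim(\Gr_V^\al A)\,t^\al=(1-t)^n\sum_\al\dim(\Gr_{\Vt}^\al\OO)\,t^\al .
\]
\end{lem}

\begin{proof}
Each $\Gr_{\Vt}^\al\OO$ has finite length. So the $\xi_i$ are a system of parameters, hence a regular sequence, for the Cohen-Macaulay module $\Gr_{\Vt}\OO$. Thus $\Gr_V^\al K$ has cohomology only in degree $n$. The same holds for $K$, and for $K/V^\al K$ since $V^0K=K$. The long exact sequence gives the assertion.
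\end{proof}

\section{Duality of bigraded pieces}\label{S2}
Let $\vee$ denote Matlis duality over a Noetherian local ring, for instance duality of vector spaces.

\begin{lem}\label{L2.1}
Let $\phi:M\to M'$ be a linear map between modules with finite filtrations $V$. Fix $m\in\Q$, and filter the duals by $V^a=(V^{>m-a})^\perp$. If $\al+\be=\ga+m$, then
\[
G^\al_\ga(\phi)^\vee=G^\be_\ga(\phi^\vee),
\]
the pairing being $(\phi v,\phi^\vee v')\mapsto\langle\phi v,v'\rangle$.
\end{lem}

\begin{proof}
Put $a=\al-\ga$. In $M'$ we have
\[
I^a\cap V^\al\cap(I^{>a}+V^{>\al})=I^{>a}\cap V^\al+I^a\cap V^{>\al}.
\]
So $G^\al_\ga(\phi)$ is the image of the map
\[
V^aM\cap\phi^{-1}(V^\al M')\longrightarrow M'/(\phi V^{>a}M+V^{>\al}M')
\]
induced by $\phi$. Since $m-a=\be$ and $m-\al=\be-\ga$, its dual is
\[
V^{\be-\ga}M'^\vee\cap(\phi^\vee)^{-1}(V^\be M^\vee)\longrightarrow M^\vee/(\phi^\vee V^{>\be-\ga}M'^\vee+V^{>\be}M^\vee).
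\]
The image of this map is $G^\be_\ga(\phi^\vee)$. As $\vee$ is exact, the lemma follows.
\end{proof}

\section{Self-duality of the Rees module}\label{S3}
The module $\bR[z^{-1}]=\OO[z^{\pm1}]$ is resolved over $S[z^{-1}]$ by the Koszul complex of the $\xi_i+f_i/\theta$. Therefore
\[
\Ext^n_S(\bR,S)[z^{-1}]=\OO[z^{\pm1}]\,\delta^*,
\]
where $\delta^*$ is dual to the top generator of that complex.

\begin{prop}\label{P3.1}
We have $\Ext^j_S(\bR,S)=0$ for $j\ne n$. Localization maps $\Ext^n_S(\bR,S)$ isomorphically onto $\bR\,\delta^*$.
\end{prop}

\begin{proof}
\emph{Step 1. Homogenization.} Take central variables $h,w$ and put $z=hw$. Let $\cD\subset D[h,w]$ be the Noetherian subring generated by $\OO$, $h$, $w$ and the $h^N\dd_i$. In this proof we grade it by $\deg h=1$, $\deg w=-1$ and $\deg D=0$. It acts on
\[
\cB=\OO[h,w^{\pm1}]\delta=\textstyle\bigoplus_ph^pF_p\quad\text{and on}\quad\cV=\bigoplus_ph^p(F_p\cap\bV).
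\]
Modulo $h-1$ the pair $(\cD,\cV)$ becomes $(D[z],\bV)$, and modulo $h$ it becomes $(S,\bR)$. In both cases $w$ takes the role of $z$.

For $p\le0$ we have $\cV_p=\cB_p\subset\cD\delta$. Since $\bR$ is finitely generated, induction on $p$ shows that $\cV$ is finitely generated. We also get $\cV[w^{-1}]=\cB$. This module is resolved over $\cD[w^{-1}]$ by the Koszul complex of the commuting operators $h^N\dd_i+f_iw^{-N}$. So the finitely generated graded right modules $E^j=\Ext^j_\cD(\cV,\cD)$ satisfy
\begin{equation}\label{3.1}
E^j[w^{-1}]=0\quad(j\ne n),\qquad E^n[w^{-1}]=\OO[h,w^{\pm1}]\,\delta^*.
\end{equation}

\emph{Step 2. Vanishing and strictness.} Let $c$ be a central element of a ring $\Lambda$ which acts injectively on $\Lambda$ and on a module $M$. There are exact sequences
\begin{equation}\label{3.2}
0\to\Ext^j_\Lambda(M,\Lambda)/c\to\Ext^j_{\Lambda/c}(M/c,\Lambda/c)\to\Ker\bigl(c\,|\Ext^{j+1}_\Lambda(M,\Lambda)\bigr)\to0 .
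\end{equation}
Put $\bar E^j=\Ext^j_{\cD/w}(\cV/w,\cD/w)$. The element $h$ acts injectively on $\cV/w$, since this is the Rees module of $(\bV/z\bV,F)$. The quotient by $h$ is $\Gr_{\Vt}\OO$. By \eqref{1.4} and \eqref{3.2}, $h$ is injective on $\bar E^n$ and surjective on $\bar E^j$ for $j\ne n$. The ring $\cD/w$ is non-negatively graded, so $\bar E^j=0$ for $j\ne n$.

Now apply \eqref{3.2} to $\cV$ with $c=w$. For $j\ne n$ we get $E^j=wE^j$. A power of $w$ kills $E^j$ by \eqref{3.1}, hence $E^j=0$. We also see that $w$ is injective on $E^n$ and that $E^n/w=\bar E^n$. Thus $E^n\subset E^n[w^{-1}]$. The quotient has no $h$-torsion, being a union of successive extensions of copies of $\bar E^n$. This means that
\[
E^n=\textstyle\bigoplus_ph^p(F_p\cap\bV^*),\qquad\bV^*:=E^n/(h-1)\subset\OO[z^{\pm1}]\delta^*,
\]
where now $F_p=z^{-p}\OO[z]\delta^*$. Applying \eqref{3.2} with $c=h$ and $c=h-1$, we obtain $\Ext^j_S(\bR,S)=0$ for $j\ne n$, and
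\begin{equation}\label{3.3}
\Ext^n_S(\bR,S)=\Gr^F\bV^*,\qquad\Ext^n_{D[z]}(\bV,D[z])=\bV^*.
\end{equation}
These identifications commute with localization and preserve $\delta^*$.

\emph{Step 3. The action of $s$ on $\bV^*$.} Take a resolution $P$ of $\bV$ by $D[z]\langle s\rangle$-modules which are free over $D[z]$, for instance a free resolution. Let $s$ act on $\Hom_{D[z]}(P,D[z])$ by
\[
(s\phi)(v)=\theta\dd_\theta(\phi(v))-\phi(sv).
\]
The induced action on $\bV^*$ is independent of $P$ and compatible with localization. By \eqref{3.2}, $\bV^*/z\bV^*$ embeds into $\Ext^n_D(\bV/z\bV,D)$. There $s$ acts as minus the transpose of a nilpotent endomorphism. So $s$ is nilpotent on $\bV^*/z\bV^*$.

After inverting $z$ we may use the Koszul complex of right multiplications by the $\dd_i+f_i/\theta$. Let $s$ act on its coefficients $Q\in D[z^{\pm1}]$ by $Q\mapsto\theta\dd_\theta(Q)+Qf/\theta$. This commutes with the differential and lifts \eqref{1.1}. It follows that $s\delta^*=-f\theta^{-1}\delta^*$. Passing to left modules by transposition, we also have $\dd_i\delta^*=f_i\theta^{-1}\delta^*$. These are the relations \eqref{1.1} for $-f$.

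\emph{Step 4. Uniqueness.} Let $\bV'\subset\OO[z^{\pm1}]\delta^*$ be the module $\bV$ for $-f$. Both $\bV^*$ and $\bV'$ are finitely generated over $D[z]$, and both have localization $\OO[z^{\pm1}]\delta^*$. Let $k\ge0$ be minimal with $\bV^*\subset z^{-k}\bV'$. If $k>0$, we get a nonzero $s$-equivariant map
\[
\bV^*/z\bV^*\to z^{-k}\bV'/z^{1-k}\bV'.
\]
This is impossible, since $s$ is nilpotent on the source and $s+k/N$ is nilpotent on the target. So $\bV^*\subset\bV'$, and the same argument gives the opposite inclusion. Finally $\Gr^F\bV'=\bR\delta^*$ by Lemma~\ref{L1.1}. The proposition follows from \eqref{3.3}.
\end{proof}

The following consequence is needed only for Theorem~\ref{T4}.

\begin{lem}\label{L3.2}
If $\al+\be>n+1$, then $\Vt^\al\Vt^\be\subset(\dd f)^2$.
\end{lem}

\begin{proof}
Rounding up, we may assume $\al,\be\in\frac1N\Z$. Let $v\in\Vt^\al$ and $v'\in\Vt^\be$. The elements $\theta\xi_i+f_i$ kill $\bR$, so their Koszul complex over $S$ maps to $\bR$ by $1\mapsto v\theta^{-\al}$. Dualizing gives a map
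\[
\bR\delta^*\to S/(\theta\xi_1+f_1,\dots,\theta\xi_n+f_n).
\]
After inverting $z$, it sends $\delta^*$ to $v\theta^{n-\al}$. Hence $vv'\theta^{n-\al-\be}$ lies in the subring $\OO[z,f_1/\theta,\dots,f_n/\theta]$ of $\OO[z^{\pm1}]$. As $n-\al-\be<-1$, we get $vv'\in(\dd f)^2$.
\end{proof}

\section{Self-duality of filtered Koszul complexes}\label{S4}
Let $Z$ be an effective divisor on a complex manifold $X$ of dimension $n$. Assume the jumps of $\Vt$ lie in $\frac1N\Z$. Such an $N$ exists locally, and also if $\operatorname{Sing}Z$ is compact. We treat two vector bundles with a section at the same time:
\begin{itemize}
\item[(a)] $E=\Om^1_X$ and $\sigma=df$, where $f$ defines $Z$ and has no critical point outside $Z$;
\item[(b)] $E$ is the bundle of $1$-jets of $\OO_X(Z)$, and $\sigma$ is as in the introduction.
\end{itemize}
Let $r$ be the rank of $E$. Put
\[
K_\sigma=(\Lambda^\bullet E,\sigma\wedge),\qquad V^\al K_\sigma^p=\Vt^{\al-r+p}\Lambda^pE,\qquad\bK=\textstyle\bigoplus_aV^{-a}K_\sigma\,\theta^a .
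\]
For $\omega,\omega'$ of degrees $p,q$ with $p+q=r$, the formula
\begin{equation}\label{4.1}
\omega\otimes\omega'\mapsto(-1)^q\,\omega\wedge\omega'
\end{equation}
defines a perfect pairing of complexes $K_\sigma\otimes K_\sigma\to\det E[-r]$. Exchanging the factors multiplies it by $(-1)^r$.

\begin{thm}\label{T4.1}
The complex $\bK$ is a perfect complex of graded $\OO_X[z]$-modules. In their derived category there is a canonical isomorphism
\[
\theta^r\bK\cong\RHom_{\OO_X[z]}\bigl(\bK,\ \det E\otimes\OO_X[z]\bigr)[-r],
\]
which is given by \eqref{4.1} after inverting $z$.
\end{thm}

\begin{proof}
Put $S_E=\operatorname{Sym}(E^\vee)[z]$, and let $\xi\in E^\vee$ act on $\bR$ as $-\xi(\sigma)/\theta$. Then $\bR$ is a coherent graded $S_E$-module. Let $P'$ be the Koszul resolution of $\bR[z^{-1}]$ defined by $\xi\mapsto\xi+\xi(\sigma)/\theta$. We claim that the self-duality of $P'$ extends uniquely to an isomorphism
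\begin{equation}\label{4.2}
\RHom_{S_E}(\bR,S_E)\cong\bR\otimes\det E[-r].
\end{equation}
It suffices to show that only the $r$th Ext sheaf is nonzero, and that it maps isomorphically onto $\bR\otimes\det E$ in its localization. This can be checked on stalks. It is clear outside $Z$, where $z$ acts invertibly on $\bR$. At points of $Z$ it is Proposition~\ref{P3.1} in case (a). In case (b) we have locally $S_E=S[\xi_0]$, and there is an exact sequence
\[
0\to\bR\otimes_SS_E\xrightarrow{\ \xi_0+f/\theta\ }\bR\otimes_SS_E\to\bR\to0 .
\]
Here $f/\theta$ is an endomorphism of $\bR$ by \eqref{1.2}. Its transpose on $\bR\delta^*$ is again $f/\theta$, as one sees after localization. So the dual map is injective with cokernel $\bR\delta^*$. The mapping cone of $\xi_0+f/\theta$ on the Koszul resolution of case (a), tensored with $S_E$, is the Koszul resolution of case (b). Thus the generators agree up to sign, and the claim follows.

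Let $P''$ be the Koszul resolution of $\OO_X[z]=S_E/(E^\vee)$. The complex
\[
Q=\bR\otimes^L_{S_E}\OO_X[z]=\bR\otimes_{S_E}P''
\]
is perfect over $\OO_X[z]$. By \eqref{4.2} and base change, its dual is $Q\otimes\det E[-r]$. The latter complex has terms $\bR\otimes\Lambda^pE$ and differential $\pm\theta^{-1}\sigma\wedge$. Multiplying the $p$th term by $\pm\theta^{p-r}$ identifies it with $\bK$. This gives a perfect pairing of $\bK$ with itself, with values in $\det E\otimes\OO_X[z][-r]$.

It remains to compute this pairing after inverting $z$. It is the exterior product on the model $P'\otimes_{S_E}\OO_X[z]$ of $Q[z^{-1}]$. This model and $\bR[z^{-1}]\otimes_{S_E}P''$ are both quasi-isomorphic quotients of $P'\otimes_{S_E}P''$. The first quotient map has a section, namely the morphism of differential graded algebras sending an exterior generator $\xi$ to $\xi\otimes1-1\otimes\xi$. So the two models are identified by $(-1)^p$ on $\Lambda^pE^\vee$. Taking account of the factors $\theta^{p-r}$, we see that the pairing on $\bK[z^{-1}]$ is $\theta^r$ times the exterior product, up to signs depending only on the degree. Compatibility with the differentials forces these signs to be those of \eqref{4.1}, up to a global sign which we normalize.
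\end{proof}

\begin{cor}\label{C4.2}
Assume $\operatorname{Sing}Z$ is compact. Let $\cE$ be a vector bundle, and put $\cE'=\cE^\vee\otimes\Om^n_X\otimes(\det E)^{-1}$. Then the filtered complex $R\Gamma(X,K_\sigma\otimes\cE)$ is represented by a finite-dimensional filtered complex $(L,V)$. Moreover $R\Gamma(X,K_\sigma\otimes\cE')$ is represented by $L^\vee[-n-r]$ with the filtration $V^\al=(V^{>r-\al})^\perp$.
\end{cor}

\begin{proof}
The complexes $V^\al K_\sigma$ have coherent cohomology supported on $\operatorname{Sing}Z$. They equal $K_\sigma$ for $\al\le0$. They are acyclic for $\al\gg0$, because $\bK$ is perfect. So $R\Gamma(X,\bK\otimes\cE)$ has finitely generated cohomology over $\C[z]$, and is represented by a finite graded free complex. This is the Rees complex of some $(L,V)$. The same applies to $\cE'$.

Theorem~\ref{T4.1} and the trace $H^n_c(X,\Om^n_X)\to\C$ give a pairing
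\[
R\Gamma(X,\bK\otimes\cE)\otimes^L_{\C[z]}R\Gamma(X,\theta^r\bK\otimes\cE')\to\C[z][-n-r].
\]
Modulo $z$ it is Serre duality for a complex with compactly supported coherent cohomology, which is perfect \cite{RR}. By the graded Nakayama lemma the pairing itself is perfect. The part of degree $a$ of the dual of the Rees complex of $L$ is $(V^{>a}L)^\perp$, and that of $\theta^r\bK$ is $V^{r-a}K_\sigma$. This proves the corollary.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}
Consider the stalk of $\bK$ at the origin in case (a). It has a finite graded free resolution over $\OO[z]$. This is the Rees complex of a complex $L$ of finite free $\OO$-modules with a finite split filtration $V$. In particular $V$ is finite on $H^j(K)$ and $H^j_\pp(K)$. Theorem~\ref{T4.1} gives isomorphisms, compatible with the inclusions,
\[
V^\al K\cong\Hom_\OO(L/V^{>n-\al}L,\ \Om^n)[-n].
\]

The local cohomology of $\Om^n_\pp$ is concentrated in degree $c$, where it is an injective hull of the residue field. Use this hull to define $\vee$. For $i+j=n+c$ we obtain
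\[
H^i_\pp(V^\al K)=H^j(K/V^{>n-\al}K)_\pp^\vee .
\]
Taking images in $H^i_\pp(K)=H^j(K)_\pp^\vee$ gives
\begin{equation}\label{5.1}
V^\al H^i_\pp(K)=\bigl(V^{>n-\al}H^j(K)_\pp\bigr)^\perp .
\end{equation}
Multiplication by $f^e$ is its own transpose, so (ii) follows from Lemma~\ref{L2.1}.

For (i), put $\phi=f^e\iota:A^\vee=H^n_\mm(K)\to A$. Its image is finitely generated and $\mm$-power torsion, hence finite-dimensional. The form $\langle\iota v,v'\rangle$ on $H^n_\mm(K)$ is the cup product induced by \eqref{4.1}. Exchanging $v$ and $v'$ multiplies it by $(-1)^{n^2}(-1)^n=1$. So $\phi^\vee$ is the composition of $\phi$ with the inclusion $A\subset A^{\vee\vee}$. By \eqref{5.1}, the dual filtration of $A^{\vee\vee}$ restricts to $V$ on $A$. The modules \eqref{1} depend only on the image of the map together with its two filtrations. Hence $G^\be_\ga(\phi^\vee)=G^\be_\ga(\phi)$.

For modules of finite length, the residue map $H^n_\mm(\Om^n)\to\C$ identifies Matlis duals with $\C$-linear duals. Lemma~\ref{L2.1} now gives (i). The vanishing for $\ga<e$ follows from $f^eV^aK\subset V^{a+e}K$. This proves Theorem~\ref{T1}.

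\medskip
If $\dim A\le1$, then $H^p_\mm(H^q(K))=0$ for $p\ge2$. The spectral sequence of local cohomology then gives $\Img\iota=H^0_\mm(A)$, as stated in the introduction. If the singularity is isolated, $\langle\iota v,v'\rangle$ is the Grothendieck residue pairing up to sign, and we recover \eqref{2}.

\section{Proofs of Theorem~\ref{T2} and Corollary~\ref{C1}}\label{S6}
By \eqref{1.3}, $\Gr_V^\al K[n]$ is the piece $\Gr^F_{-p}$ of the de Rham complex of $\cM_\la$. The vanishing cycle Hodge module is supported on the projective variety $Z$, so its filtered direct image to a point is strict \cite[Theorem 2.14]{Sa3}. Thus
\begin{equation}\label{6.1}
H^j(X,\Gr_V^\al K)\cong\Gr_F^pH^{j-1}(Z,\varphi_f\C_X)_\la .
\end{equation}

For $k\ge1$, the generalized eigenspaces of $s$ decompose the $D$-module $\bV/z^k\bV$ into $k$ copies of $\bV/z\bV$. The filtration $F$ on $\bV/z^k\bV$ is exhaustive and bounded below. The associated graded of its de Rham complex is $\bK/z^k\bK$, up to the sign of the differential. Therefore
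\[
\dim H^j(X,\bK/z^k\bK)\ge k\dim H^{j-1}(Z,\varphi_f\C_X)=k\dim H^j(X,\bK/z\bK),
\]
where the equality comes from \eqref{6.1}. Suppose the $\C[z]$-module $H^j(X,\bK)$ has rank $b_j$ and $t_j$ cyclic torsion summands. The left-hand side is $kb_j+O(1)$, and the right-hand side is $k(b_j+t_j+t_{j+1})$. So all $t_j$ vanish. This means that the maps $H^j(X,V^\al K)\to\HH^j$ are injective, and \eqref{4} follows from \eqref{6.1}.

By Corollary~\ref{C4.2} in case (a), $\HH^{2n-j}$ is the dual of $\HH^j$, with $V^\al=(V^{>n-\al})^\perp$. The pairing is induced by \eqref{4.1}, so $f$ is self-adjoint. Lemma~\ref{L2.1} gives
\begin{equation}\label{6.2}
G^\al_\ga(f^e|\HH^j)^\vee=G^{n+\ga-\al}_\ga(f^e|\HH^{2n-j}).
\end{equation}

Let $\eta\in H^1(X,\Om^1_X)$ be the class of a relatively ample line bundle. The exterior product $\Om_X^1[-1]\otimes V^\al K\to V^{\al-1}K$ defines maps $\eta:V^\al\HH^j\to V^{\al-1}\HH^{j+2}$ commuting with $f$. Under \eqref{4} their graded pieces are, up to nonzero constants, those of the Lefschetz operator. The hard Lefschetz theorem holds for $H^\bullet(Z,\varphi_f\Q_X[n-1])$: apply the vanishing cycle functor on $\Delta$ to the relative hard Lefschetz theorem for $f$ \cite[Theorem 5.3.1]{Sa1}. The Lefschetz operator is a morphism of mixed Hodge structures up to a Tate twist, and it commutes with the monodromy. So $\eta^k:\HH^{n-k}\to\HH^{n+k}$ is bijective on the graded pieces, and hence maps $V^\al$ isomorphically onto $V^{\al-k}$. For all $j$ we deduce
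\[
G^\be_\ga(f^e|\HH^j)\cong G^{\be+j-n}_\ga(f^e|\HH^{2n-j}).
\]
Together with \eqref{6.2}, this proves Theorem~\ref{T2}.

\medskip
For Corollary~\ref{C1}, put $P_\ga(t)=\sum_\al\operatorname{length}(G^\al_\ga)\,t^\al$, summed also over $j$ in the second case. These polynomials vanish for $\ga<e$. Their symmetry in the first and third cases is Theorem~\ref{T1}(i) and Theorem~\ref{T2}. In the second case the complexes $V^\al K_\pp$ have cohomology of finite length. So $H^j_\pp(K)=H^j(K)_\pp$ as filtered modules, and Theorem~\ref{T1}(ii) applies. The last assertion holds because each $P_\ga$ has center $(m+\ga)/2\ge(m+e)/2$.

\section{Proof of Theorem~\ref{T3}}\label{S7}
Apply Corollary~\ref{C4.2} in case (b). Here $r=n+1$ and $\det E=\Om_X^n((n+1)Z)$, so $\cE'=\cE^\vee(-(n+1)Z)$. By the construction of the spectral sequence of a filtered complex,
\[
G^{j,\al}_\ga(Z,\cE)=G^\al_{\ga-1}(d:L^j\to L^{j+1})\qquad(\ga>1).
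\]
The transpose of $d$ is, up to sign, the differential of $L^\vee[-2n-1]$ from degree $2n-j$ to degree $2n-j+1$. Since $\al+\be=(\ga-1)+(n+1)$, Lemma~\ref{L2.1} with $m=n+1$ gives the pairing.

Locally $V^\al C_Z[1]$ is the mapping cone of $f:V^{\al-1}K\to V^\al K$. At an isolated singular point, Lemma~\ref{L1.2} identifies $V^\al C_Z$ with the complex $f:V^{\al-1}A\to V^\al A$ in degrees $n$ and $n+1$. This proves the last assertion.

\section{Proof of Theorem~\ref{T4}}\label{S8}
The ideals $\Vt^\al$ and $\cI^a$ depend only on $(f)$, by Lemma~\ref{L1.1}. Let $a\le\al-1$, and suppose the class of $v\in\Vt^\al$ lies in $I^aA=fV^aA$. For some $w\in\Vt^a$, Lemma~\ref{L1.2} gives
\[
v-fw\in(\dd f)\cap\Vt^{a+1}=(\dd f)\Vt^a .
\]
So $v\in\cI^a$. It follows that the inverse image of $I^a\Gr_V^\al A$ under the surjection $\Vt^\al\to\Gr_V^\al A$ is
\[
\cI^a\cap\Vt^\al+\Vt^{>\al}\qquad(a\le\al-1).
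\]
This proves \eqref{5}. For $a=\al-1$ it shows that the codimension of $G^\al_1(f|A)=I^{\al-1}\Gr_V^\al A$ in $\Gr_V^\al A$ depends only on $(f)$. So does $\dim\Gr_V^\al A$, by Lemma~\ref{L1.2}. The first assertion follows.

It remains to compare the pairings for $\ga>1$ and $\al+\be=\ga+n$. Let $v\in\cI^{\al-\ga}\cap\Vt^\al$ and $v'\in\cI^{\be-\ga}\cap\Vt^\be$. Write $v=fw+\sum_if_iw_i$ with $w,w_i\in\Vt^{\al-\ga}$. The pairing \eqref{2} is
\[
\langle v,v'\rangle_f=\Res\begin{bmatrix}wv'\,dx\\ f_1,\dots,f_n\end{bmatrix}.
\]
If $f$ is multiplied by a constant $u$, this is multiplied by $u^{-n-1}$. So it suffices to show that $b(\la)=\langle v,v'\rangle_{\exp(\la\psi)f}$ is independent of $\la\in\C$, for $\psi\in\mm$. As $f$ can be replaced by any member of this family, we need only show that $b'(0)=0$.

Put $\psi_i=\dd\psi/\dd x_i$. Express $v$ in terms of $\exp(\la\psi)f$ and its partial derivatives. The coefficient $w$ becomes $\exp(-\la\psi)(w-\la\sum_i\psi_iw_i)$, so
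\[
b(\la)=\Res\begin{bmatrix}\exp(-(n+1)\la\psi)\,(w-\la\sum_i\psi_iw_i)\,v'\,dx\\ f_1+\la\psi_1f,\ \dots,\ f_n+\la\psi_nf\end{bmatrix}.
\]
The Milnor number is independent of $\la$. Hence for small $\la$ the denominators have no common zero other than $0$ in a fixed neighborhood, and $b(\la)$ is an integral over a fixed cycle $\{|f_i|=\ep_i\}$, see \cite[Chapter 5]{GH}. Differentiating under the integral gives
\[
b'(0)=-(n+1)\Res\begin{bmatrix}\psi wv'\,dx\\ f_1,\dots,f_n\end{bmatrix}
-\sum_i\Res\begin{bmatrix}\psi_i(fw+f_iw_i)v'\,dx\\ f_1,\dots,f_i^2,\dots,f_n\end{bmatrix}.
\]
The first term vanishes by \eqref{5.1}, since $\mm\Gr_VA=0$ implies $\psi w\in V^{>\al-\ga}A=V^{>n-\be}A$. In the $i$th term of the sum we may replace $fw+f_iw_i$ by $v$, as the difference lies in the ideal of the denominators. Since $\al+\be>n+1$, Lemma~\ref{L3.2} gives
\[
vv'\in(\dd f)^2\subset(f_1,\dots,f_i^2,\dots,f_n).
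\]
So these terms vanish too, and Theorem~\ref{T4} is proved.

\section{Proof of Theorem~\ref{T5}}\label{S9}
We may assume $n=e+1$. Indeed, adding squares of new variables $y_j$ does not change $e^{\rm BS}$, and $u(f+\sum y_j^2)$ becomes $uf+\sum y_j^2$ after a change of coordinates.

Put $k=e-1\ge1$ and
\[
d=8k+32,\qquad p=2k+14,\qquad q=6k+30,\qquad c=kd+2 .
\]
We use variables $x,y,v_1,\dots,v_k$ and write $v=v_1\cdots v_k$. Define
\begin{gather*}
f=x^d+y^d+\textstyle\sum_iv_i^c+P+Q+R,\\
P=x^qy^p,\qquad Q=\sqrt{-1}\,x^py^q,\qquad R=(xy)^4v^d .
\end{gather*}
Give $x,y$ the weight $1/d$ and the $v_i$ the weight $1/c$. Then $P$ and $Q$ have degree $1+\ep$, and $R$ has degree $1+\rho$, where $\ep=12/d$ and $\rho=8/d-2/c$. Note that
\begin{equation}\label{9.1}
\rho>4/d,\qquad\ep-\rho>4/d .
\end{equation}
The monomial $m=(xy)^{d-4}v^{c-2}$ satisfies
\begin{equation}\label{9.2}
P^2R^k=x^dm,\qquad Q^2R^k=-y^dm,\qquad\kappa:=\deg m=e+2\ep+k\rho .
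\end{equation}

For $\la\in\C$, let $A_\la$ be the Jacobian ring of $\exp(\la x)f$. This function is semi-weighted-homogeneous with principal part $x^d+y^d+\sum v_i^c$. So the graded ring of $A_\la$ for the degree filtration is the Jacobian ring of the principal part \cite[\S12]{AGV}. Its socle is spanned by $(xy)^2m$. In particular $xm\ne0$ in $A_\la$, and every series of weighted order greater than $\kappa+4/d$ vanishes in $A_\la$.

In $A_\la$ we have the relations
\begin{equation}\label{9.3}
\begin{gathered}
d\cdot x^d=-qP-pQ-4R-\la xf,\\
d\cdot y^d=-pP-qQ-4R,\qquad c\,v_i^c=-d\cdot R .
\end{gathered}
\end{equation}
Substituting them into $f$ gives
\[
(1+\la x/d)f=-g,\qquad g:=\ep(P+Q)+\rho R .
\]
With $w=\la x/(1+\la x/d)$, the first relation becomes
\begin{equation}\label{9.4}
d\cdot x^d=(w\ep-q)P+(w\ep-p)Q+(w\rho-4)R .
\end{equation}
Substituting for a factor $x^d$ or $y^d$ thus raises the order by at least $\rho$. The terms with $P$ or $Q$ raise it by at least $\ep$.

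The last relations of \eqref{9.3} show that $v^c$ is a constant multiple of $(xy)^{4k}v^{c-2}$. Using this $d/2$ times, we see that $v^{ed}=v^{c-2+d}$ is a constant multiple of $(xy)^{2kd}v^{c-2}$. The latter has degree greater than $\kappa+4/d$, so
\begin{equation}\label{9.5}
v^{ed}=0\quad\text{in }A_\la .
\end{equation}

We now compute the products $P^iQ^jR^{e-i-j}$ occurring in $g^e$, using \eqref{9.1} and \eqref{9.2}.
\begin{enumerate}
\item We have $R^e=0$ by \eqref{9.5}.
\item If $i+j\ge3$, the product has degree at least $\kappa+\ep-2\rho$ and is divisible by $x^d$ or $y^d$. One substitution shows that it vanishes.
\item The product $PQR^{k-1}$ has degree $\kappa-\rho$ and is divisible by $x^dy^d$. Two substitutions show that it vanishes.
\item The products $P^2R^{k-1}$ and $Q^2R^{k-1}$ have degree $\kappa-\rho$ and are divisible by $x^d$ and $y^d$ respectively. Only the term with $R$ survives the substitution. Hence
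\[
d\cdot P^2R^{k-1}=(w\rho-4)m,\qquad d\cdot Q^2R^{k-1}=4m .
\]
\item The product $PR^k$ is divisible by $x^d$, since $q+4k\ge d$. Substitute \eqref{9.4}. The term $PQR^k/x^d$ has degree $\kappa$ and is divisible by $y^d$, so it vanishes. The term $PR^e/x^d$ vanishes by \eqref{9.5}. The same argument applies to $QR^k$, and we get
\[
d\cdot PR^k=(w\ep-q)m,\qquad d\cdot QR^k=qm .
\]
\end{enumerate}
Adding the contributions, we find
\[
d\cdot g^e=e\,\ep\rho^k\cdot w\ep\,m+\binom e2\ep^2\rho^{k-1}\cdot w\rho\,m=\binom{e+1}2\ep^2\rho^k\,wm .
\]
So $f^e$ is a unit times $\la xm$ in $A_\la$, and it vanishes if and only if $\la=0$.

The term of lowest degree of $g^{e-1}$ is $\rho^k(xy)^{4k}v^{c-2}$, which is nonzero in the graded ring. Hence $e^{\rm BS}(f)=e$. For $u=\exp x$ we have $e^{\rm BS}(uf)>e$, and $e^{\rm BS}(uf)\le n=e+1$ by \cite{BS}. This proves Theorem~\ref{T5}.

\end{document}
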